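\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,tikz}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}
\title[The Borromean surgery formula via Seifert surfaces]{The Borromean surgery formula for the Casson invariant via Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan computed the change of the Casson--Walker invariant under a Borromean surgery from the framings, linking numbers and triple linking number of the leaves.
We give a short proof of his formula, in its full generality, which uses no property of the invariant other than its defining Dehn surgery formula.
The formula for several Borromean surgeries follows.
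\end{abstract}
\maketitle

\section{Introduction}

A \emph{Borromean surgery link} in an oriented $3$-manifold is a framed link with six components, contained in a genus $3$ handlebody. Three components form $0$-framed Borromean rings. Each of the other three, the \emph{leaves}, clasps one ring and runs once along one handle. Surgery on such links goes back to Matveev \cite{matv}, who proved that it connects any two integral homology spheres. It is the basic move of the Goussarov--Habiro theory \cite{GGP,habi}.

Meilhan \cite{M} determined the effect of this move on the Casson--Walker invariant $\lambda$ of a rational homology sphere (Theorem \ref{one} below). His proof transfers the problem to a model link in $S^3$ by Lescop's sum formula \cite{L}, and evaluates the model by repeated use of Johannes' crossing change formula \cite{J}. He also mentions an argument by finite type invariants, limited to integral homology spheres.

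The proof given here needs none of these tools. It consists of two applications of the Dehn surgery formula, both made in the given manifold.
\begin{itemize}
\item Changing a framing or a linking number of the leaves is a surgery on a knot that bounds a visible genus one surface. So $\lambda$ changes by a $2\times 2$ determinant. This accounts for the whole polynomial part of the formula.
\item After such changes, the Borromean surgery becomes a $(-1,+1)$-surgery on two knots cobounding a twice-punctured torus. Adding this torus to a Seifert surface of the first knot gives one for the second. The two contributions to $\lambda$ cancel except for a cross term, which is the triple linking number.
\end{itemize}

Several ingredients are borrowed. The idea of simplifying the leaves by local moves, and the count of triple points in \S\ref{Smany}, come from \cite{M}. The two-component form of a Borromean surgery link is standard \cite{GGP,habi,M}, and so is its relation to bounding pair maps (see the survey \cite{Mas}). Evaluating $\lambda$ through Seifert forms goes back to Casson and Morita \cite{Mor}. For knots that are not null-homologous, compare Lescop \cite[\S 6]{L2}. We prove what we use of these facts.

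Conventions and statements are in \S\ref{Sstate}. In \S\ref{Sprel} we set up the tools and compute the effect of the local moves. The formula for one surgery is proved in \S\ref{Sone}, and the formula for several in \S\ref{Smany}. Two remarks are collected in \S\ref{Srem}.

\section{Variation of the Casson invariant under Borromean surgery}\label{Sstate}

\subsection{The Casson--Walker invariant}
Throughout, $M$ is an oriented rational homology sphere. We write $\lambda$ for half of Walker's invariant, so that $\lambda$ is Casson's invariant on integral homology spheres. We use only the following case of the surgery formula that characterizes it.

\begin{thm}[Walker \cite{W}]\label{walker}
Let $J\subset M$ be a knot with self-linking number zero in $\Q/\Z$. Let $X$ be its exterior, and let $d$ be the order in $H_1(X;\Z)$ of its $0$-framed longitude. Let $\Delta$ be the Alexander polynomial of the infinite cyclic cover of $X$, normalized by $\Delta(1)=1$ and $\Delta(t)=\Delta(t^{-1})$. For $\varepsilon=\pm1$, the result $M_{(J,\varepsilon)}$ of $\varepsilon$-surgery on $J$ satisfies
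\[ \lambda(M_{(J,\varepsilon)})-\lambda(M)=\frac{\varepsilon}{2d^2}\Big(\Delta''(1)+\frac{d^2-1}{12}\Big). \]
\end{thm}

For $d=1$ this is Casson's formula.

\subsection{Conventions}\label{conv}
In \cite{M} the conventions are given by pictures. We put them in words, with signs chosen so that the formula takes the form printed there (see also \S\ref{Srem}).

Let $L$ be a Borromean surgery link in a handlebody $H\subset M$, viewed as a ball with three handles. The part of $L$ in the ball is shown on the left of Figure \ref{fig}. The rings $B_1,B_2,B_3$ are numbered and oriented counterclockwise, and $B_i$ lies over $B_{i+1}$, with indices modulo $3$. The leaf $F_i$ enters the ball, passes under $B_i$, makes a U-turn to the left, passes over $B_i$ and exits. Thus $\lk(B_i,F_i)=1$, and a rotation permutes the indices cyclically. Let $f_i$ be the framing of $F_i$, and let $l_{ij}=\lk(F_i,F_j)$.

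\begin{figure}[ht]
\begin{tikzpicture}[scale=.9,over/.style={preaction={draw=white,-,line width=4pt}}]
\foreach \a in {0,120,240}{\draw[rotate=\a,thick] (.25,-2.4)--(.25,-1.5) arc (0:90:.25);}
\draw[over] (150:.6) circle (1);
\draw[over] (30:.6) circle (1);
\draw[over] (270:.6) circle (1);
\draw[over] (150:.6) ++(-14:1) arc (-14:12:1);
\draw[over] (150:.6) ++(-132:1) arc (-132:-106:1);
\foreach \a in {0,120,240}{\draw[rotate=\a,over,thick,->] (0,-1.25) arc (90:180:.25)--(-.25,-2.4);}
\draw[dashed] (31:2.1) arc (31:149:2.1);
\node at (0,2.35) {$D$};
\node at (1.05,-1.5) {$B_1$}; \node at (1.6,-.5) {$B_2$}; \node at (-1.6,-.5) {$B_3$};
\node at (270:2.7) {$F_1$}; \node at (30:2.75) {$F_2$}; \node at (150:2.75) {$F_3$};
\begin{scope}[xshift=6.4cm,yshift=-.4cm]
\draw[thick] (.25,-2)--(.25,-1.1);
\filldraw[fill=gray!20] (-2,-1.2) rectangle (2,0);
\draw[double=gray!20,double distance=8pt] (1.5,-.03)--(1.5,1.7) arc (0:180:.5)--(.5,1.3) to[out=-90,in=90] (-.5,0)--(-.5,-.03);
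\draw[double=gray!20,double distance=8pt] (-1.5,-.03)--(-1.5,1.7) arc (180:0:.5)--(-.5,1.3) to[out=-90,in=90] (.5,0)--(.5,-.03);
\node[draw,fill=white] at (1,2.2) {$F_2$};
\node[draw,fill=white] at (-1,2.2) {$F_3$};
\draw[thick,->] (0,-.85) arc (90:180:.25)--(-.25,-2);
\fill (0,-.85) circle (1.5pt) node[right] {$p$};
\draw[dashed] (-.9,0) to[out=-90,in=-90] (0,0);
\draw[dashed] (-1.1,0) to[out=-90,in=-90,looseness=.85] (1,0);
\node at (1.5,.12) {\tiny 1}; \node at (.48,.12) {\tiny 2};
\node at (-.48,.12) {\tiny 3}; \node at (-1.5,.12) {\tiny 4};
\node at (1.9,1) {$x$}; \node at (-1.9,1) {$y$};
\node at (-1.6,-.8) {$\Sigma$}; \node at (2.3,-.7) {$K$}; \node at (0,-2.3) {$F_1$};
\end{scope}
\end{tikzpicture}
\caption{Left: the link $L$ in the ball, and a twisting disc $D$. Right: the link $K\cup F_1$. The bands follow $F_2$ and $F_3$, and the dashed arcs are the two arcs $\alpha$ of Lemma \ref{twist}.}\label{fig}
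\end{figure}

A \emph{twist} of $L$ is a right-handed full twist of the framed strands through a disc $D$ of one of two kinds.
\begin{enumerate}
\item $D$ meets one strand of $F_i$. The twist adds $1$ to $f_i$.
\item $D$ meets the two adjacent strands of $F_i$ and $F_j$ where they leave the ball. The twist inserts a clasp. It subtracts $1$ from $l_{ij}$, and adds $1$ to $f_i$ and $f_j$.
\end{enumerate}
Suppose that the $f_i$ and $l_{ij}$ are integers. Cancelling the $l_{ij}$ by twists of the second kind, or their inverses, turns the leaves into an algebraically split link $F_0$. We write $\mu_{123}(L)$, or $\mu_{123}(L;M)$, for the triple linking number of $F_0$ (see \S\ref{milnor}). The twisting discs are disjoint, so twisting $L$ changes neither the unframed link $F_0$ nor $\mu_{123}(L)$.

\subsection{Statement of the main results}
Put
\[ P(L)=-f_1f_2f_3-2\,l_{12}l_{13}l_{23}+f_1l_{23}(l_{23}+1)+f_2l_{13}(l_{13}+1)+f_3l_{12}(l_{12}+1). \]

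\begin{thm}[Meilhan]\label{one}
Let $L$ be a Borromean surgery link in a rational homology sphere $M$. Assume that the linking numbers of the leaves are integers and that their self-linking numbers vanish in $\Q/\Z$. Then the surgered manifold $M_L$ satisfies
\[ \lambda(M_L)-\lambda(M)=P(L)-2\mu_{123}(L). \]
\end{thm}

The leaves need not be null-homologous. The next statement is proved in \cite{M} for integral homology spheres.

\begin{thm}\label{many}
Let $L_1,\dots,L_n$ be Borromean surgery links in disjoint handlebodies of $M$, each as in Theorem \ref{one}. Let $F^k_1,F^k_2,F^k_3$ be the leaves of $L_k$. Then
\[ \lambda(M_{L_1\cup\dots\cup L_n})-\lambda(M)=\sum_k\big(\lambda(M_{L_k})-\lambda(M)\big)-2\sum_{j<k}\det\big(\lk(F^j_r,F^k_s)\big)_{1\le r,s\le 3}. \]
\end{thm}

\subsection{Milnor's triple linking number}\label{milnor}
A \emph{spanning surface of degree $d$} for a knot is a compact connected oriented surface in its exterior, whose boundary consists of $d\ge1$ coherently oriented $0$-framed longitudes. A \emph{symplectic family} on such a surface $S$ is a family of curves $(a_i,b_i)$ that gives a symplectic basis, with $a_i\cdot b_i=1$, of $H_1(S)$ modulo the boundary curves.

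Let $K_1\cup K_2\cup K_3\subset M$ be algebraically split, with self-linking numbers zero in $\Q/\Z$. Choose transverse spanning surfaces $S_i$, of degrees $d_i$, in the exterior of the link. The triple linking number is
\[ \overline\mu_{123}=-\langle S_1,S_2,S_3\rangle/(d_1d_2d_3), \]
where a triple point counts positively if the three positive normals form a positive basis. This is a homological intersection number. It does not depend on the surfaces, which may even be immersed.

The number $\langle S_1,S_2,S_3\rangle$ is the intersection number in $S_1$ of the closed curves $S_1\cap S_2$ and $S_1\cap S_3$. These are dual to $d_2\lk(\,\cdot\,,K_2)$ and $d_3\lk(\,\cdot\,,K_3)$. Hence, for a symplectic family on $S_1$,
\begin{equation}\label{mu}
\sum_i\big(\lk(a_i,K_2)\lk(b_i,K_3)-\lk(a_i,K_3)\lk(b_i,K_2)\big)=-d_1\,\overline\mu_{123}.
\end{equation}

\section{Preliminary results}\label{Sprel}

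\subsection{Main tools}

\subsubsection{The surgery formula and Seifert forms}
Let $S$ be a spanning surface, with Seifert form $V(u,v)=\lk(u^+,v)$ and symplectic family $(a_i,b_i)_{1\le i\le g}$. Put
\[ q(S)=\sum_{i,j}\det\begin{pmatrix}V(a_i,a_j)&V(a_i,b_j)\\ V(b_i,a_j)&V(b_i,b_j)\end{pmatrix}. \]
In genus one, this is the determinant of the Seifert matrix.

\begin{lem}\label{seif}
If $S$ is a spanning surface of degree $d$ for $J\subset M$, and $\varepsilon=\pm1$, then
\[ \lambda(M_{(J,\varepsilon)})-\lambda(M)=\varepsilon\big(q(S)/d^2+\kappa_d\big), \]
where $\kappa_d$ depends only on $d$, and $\kappa_1=0$.
\end{lem}

\begin{proof}
The surface $S$ is connected and does not separate the exterior $X$, so it generates $H_2(X,\partial X;\Z)\cong\Z$. Thus $d$ is the order in Theorem \ref{walker}, and the infinite cyclic cover is obtained by cutting along $S$. Let $i_\pm\colon H_1(S;\Q)\to H_1(X\setminus S;\Q)$ be the push-off maps. By Mayer--Vietoris, $i_+-i_-$ is invertible and $ti_+-i_-$ presents the Alexander module. Up to a unit, therefore,
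\[ \Delta(t)=\det\big(1+(t-1)A\big),\qquad A=(i_+-i_-)^{-1}i_+ . \]

Let $C$ be the $(d-1)$-dimensional subspace spanned by the boundary curves. On $C$ we have $i_+=i_-\rho$, where $\rho$ permutes these curves cyclically. So $A$ preserves $C$ and acts on it as $(\rho-1)^{-1}\rho$. The corresponding factor of $\Delta$ is $1+t+\dots+t^{d-1}$, up to a unit.

On $H_1(S;\Q)/C$ the intersection form is nondegenerate. From $\lk((i_+-i_-)u,v)=u\cdot v$ we get $V(u,v)=(Au)\cdot v$. Then $V(u,v)-V(v,u)=u\cdot v$ says that the adjoint of $A$ is $A^*=1-A$. Hence the remaining factor $\delta(t)=t^{-g}\det(1+(t-1)A)$ is symmetric, $\tr A=g$, and
\[ \delta''(1)=g-\tr A^2=\tr(AA^*)=2q(S). \]
The last equality holds because, in a symplectic basis, the $(j,i)$ block of $A^*$ is the adjugate of the $2\times2$ block $(i,j)$ of $A$. Second derivatives at $1$ of normalized symmetric factors add, so Theorem \ref{walker} gives the result.
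\end{proof}

\subsubsection{A two-component link}
\begin{lem}\label{kirby}
The link $L$ is Kirby equivalent, inside $H$, to the link $K\cup F_1$ on the right of Figure \ref{fig}. Here $K$ is the $0$-framed boundary of a surface $\Sigma$, made of a counterclockwise oriented disc and two bands with the following properties.
\begin{itemize}
\item The feet of the bands lie on the top edge of the disc. Number them $1,2,3,4$ from right to left. One band joins feet $1$ and $3$ and follows the framed leaf $F_2$. The other joins feet $2$ and $4$ and follows $F_3$. Just above feet $2$ and $3$, the second band crosses once over the first.
\item $F_1$ meets $\Sigma$ in a single positive point $p$, next to the bottom edge.
\end{itemize}
\end{lem}

\begin{proof}
Since $B_2$ lies over $B_3$, we can pull them apart horizontally. This gives the usual commutator picture of the Borromean rings: $B_1$ bounds a disc with two short untwisted bands, attached as above, the first passing once through $B_2$ and the second once through $B_3$. Slide both edges of the first band over $F_2$. Then $B_2$ is a $0$-framed meridian of $F_2$, and these two components cancel. Do the same with the second band, $B_3$ and $F_3$. The framing of $B_1$ stays $0$, because the two edges of a band have opposite orientations.
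\end{proof}

Let $\Sigma_0$ be $\Sigma$ with a small half-disc containing $p$ removed along the bottom edge. Let $x,y\subset\Sigma_0$ be the cores of the bands, oriented like $F_2$ and $F_3$. Then $x\cdot y=1$. The push-off $y^+$ lies over $x$ both in the disc and at the band crossing, so $F_1\cup x\cup y^+$ is isotopic to $F_1\cup F_2\cup F_3$. In the basis $(x,y)$, the Seifert form of $\Sigma$ is therefore
\begin{equation}\label{V}
V_\Sigma=\begin{pmatrix}f_2&l_{23}+1\\ l_{23}&f_3\end{pmatrix}.
\end{equation}
The linking matrix of $K\cup F_1$ is $\left(\begin{smallmatrix}0&1\\1&f_1\end{smallmatrix}\right)$, with inverse $\left(\begin{smallmatrix}-f_1&1\\1&0\end{smallmatrix}\right)$. So $M_L$ is a rational homology sphere, and the usual formula for linking numbers after surgery reads
\begin{equation}\label{lk}
\begin{split}
\lk_{M_L}(u,v)={}&\lk(u,v)+f_1\lk(u,K)\lk(v,K)\\
&-\lk(u,K)\lk(v,F_1)-\lk(u,F_1)\lk(v,K).
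\end{split}
\end{equation}

\subsection{Changing the framings and linking numbers}
\begin{lem}\label{twist}
If $L'$ is obtained from $L$ by a twist, then
\[ \lambda(M_{L'})-\lambda(M_L)=P(L')-P(L). \]
\end{lem}

\begin{proof}
By cyclic symmetry, we may assume that the twisting disc meets either (a) only the strand of $F_2$ adjacent to $F_3$, or (b) the adjacent strands of $F_2$ and $F_3$. Let $U$ be its boundary. Then $M_{L'}$ is the result of $(-1)$-surgery on $U\subset M_L$.

In the picture of Lemma \ref{kirby}, $U$ encircles foot $3$ in case (a), and feet $2$ and $3$ in case (b). Slide it down until it bounds a vertical disc meeting $\Sigma$ in the arc $\alpha$ that cuts off these feet. Let $\beta$ be the arc of $K$ that joins the ends of $\alpha$ and avoids the bottom edge. Puncture the vertical disc at its two intersections with $K$, and join the punctures by a thin tube around $\beta$. The result $T$ is disjoint from $K\cup F_1$, so it is a genus one Seifert surface for $U$ in $M_L$.

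A basis of $H_1(T)$ is given by a meridian $m$ of the tube, with $\lk(m,K)=1$, and the curve $\gamma=T\cap\Sigma$, which is parallel to $\alpha\cup\beta$. Orient $\gamma$ against $K$ along $\beta$. Read from the bottom edge, $K$ spells the word $xy^{-1}x^{-1}y$, and $\beta$ spells the subword $y^{-1}$ in case (a) and $y^{-1}x^{-1}$ in case (b). So the class of $\gamma$ in $H_1(\Sigma_0)$, and the number $l=\lk(\gamma,F_1)$, are
\[ \text{(a)}\quad \gamma=y,\ \ l=l_{13};\qquad\qquad \text{(b)}\quad \gamma=x+y,\ \ l=l_{12}+l_{13}. \]

The two push-offs of $\gamma$ from $T$ are its two parallels in $\Sigma$. Both have linking number $0$ with $K$ and $l$ with $F_1$. One runs inside the tube and has linking number $-1$ with $m$; the other has linking number $0$ with $m$. Also $\lk(m,F_1)=0$. By \eqref{lk}, the Seifert matrix of $T$ in $M_L$ is, up to transposition,
\[ \begin{pmatrix}f_1&-l-1\\ -l&V_\Sigma(\gamma,\gamma)\end{pmatrix}. \]
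Lemma \ref{seif} and \eqref{V} now show that $\lambda(M_{L'})-\lambda(M_L)$ equals
\begin{align*}
\text{(a)}\quad& l_{13}(l_{13}+1)-f_1f_3,\\
\text{(b)}\quad& (l_{12}+l_{13})(l_{12}+l_{13}+1)-f_1(f_2+f_3+2l_{23}+1).
\end{align*}
These are the increments of $P$ under $f_2\mapsto f_2+1$ and under $(f_2,f_3,l_{23})\mapsto(f_2+1,f_3+1,l_{23}-1)$, respectively.
\end{proof}

\section{Proof of Theorem \ref{one}}\label{Sone}

By Lemma \ref{twist}, neither $\lambda(M_L)-P(L)$ nor $\mu_{123}(L)$ changes under a twist or its inverse. We may therefore assume that
\[ l_{12}=l_{13}=l_{23}=0,\qquad f_1=-1,\qquad f_2=f_3=0. \]
Then $P(L)=0$, and $\mu=\mu_{123}(L)$ is the triple linking number of $F_1\cup x\cup y^+$. We must show that $\lambda(M_L)-\lambda(M)=-2\mu$.

\subsection{Two surgeries}
The knot $K$ is a band sum of $\partial\Sigma_0$ with a positive meridian $m_1$ of $F_1$. The framing curve of $F_1$ is $\ell-m_1$, where $\ell$ is the $0$-framed longitude. Sliding $K$ over $F_1$ thus replaces $m_1$ by $\ell$. The new component $J$ is a band sum of $\partial\Sigma_0$ with $\ell$, and its framing is $0-1+2=1$. Let $R$ be the union of $\Sigma_0$, the band, and the annulus between $\ell$ and $F_1$. It is a twice-punctured torus with $\partial R=J-F_1$. The group $H_1(R)$ is generated by $x$, $y$ and $\ell$, none of which links $F_1$.

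So $M_L$ is obtained by $(-1)$-surgery on $F_1\subset M$, giving a rational homology sphere $N$, followed by $(+1)$-surgery on $J\subset N$.

\subsection{Two surfaces}
Let $E$ be the exterior in $M$ of a thickening $R\times[-1,1]$ of $R=R\times\{0\}$. Since $F_1\subset\partial E$ links no curve of $R$, Alexander duality shows that it has finite order $d$ in $H_1(E;\Z)$. Choose $0<t_1<\dots<t_d<1$ and an oriented surface $S\subset E$, without closed components, bounded by $F_1\times\{t_1,\dots,t_d\}$. It is connected, by the minimality of $d$. Thus $S$ is a spanning surface of degree $d$ for $F_1\subset M$, and
\[ S'=S\cup\big(R\times\{t_1,\dots,t_d\}\big) \]
is a spanning surface of degree $d$ for $J$, disjoint from $F_1$. Curves on $S$ and on the copies of $R$ have linking number zero with $F_1$. Hence $S'$ has the same Seifert form in $N$ as in $M$. Applying Lemma \ref{seif} to both surgeries, the constants $\kappa_d$ cancel and we get
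\[ \lambda(M_L)-\lambda(M)=\big(q(S')-q(S)\big)/d^2. \]

A symplectic family on $S'$ consists of a symplectic family $(a_i,b_i)$ on $S$ together with the $d$ copies of $(x,y)$. The determinants in $q(S')$ are of three kinds.
\begin{itemize}
\item Those pairing $(a_i,b_i)$ with $(a_j,b_j)$ add up to $q(S)$.
\item Those pairing two copies of $(x,y)$, distinct or not, equal $\det V_\Sigma=0$.
\item For each $i$, there are $2d$ determinants pairing $(a_i,b_i)$ with a copy of $(x,y)$, in either order. Each equals $\lk(a_i,x)\lk(b_i,y)-\lk(a_i,y)\lk(b_i,x)$. By \eqref{mu}, the sum of this expression over $i$ is $-d\mu$.
\end{itemize}
Therefore $q(S')-q(S)=-2d^2\mu$, and $\lambda(M_L)-\lambda(M)=-2\mu$. \qed

\section{Proof of Theorem \ref{many}}\label{Smany}

Curves outside $H$ do not link $K$. By \eqref{lk}, surgery on $L$ preserves their framings and linking numbers. Perform the $n$ surgeries one at a time and apply Theorem \ref{one} to each. It then suffices to prove that, if $L'$ has leaves $F'_r$ and lies in a handlebody disjoint from $H$, then
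\begin{equation}\label{var}
\mu_{123}(L';M_L)-\mu_{123}(L';M)=\det\big(\lk(F'_r,F_s)\big).
\end{equation}

Let $m_s$ be a positive meridian of the handle of $H$ containing $F_s$. Puncture $\Sigma$ at $p$, cap off $K$ with its surgery disc, and reverse the orientation. This gives a surface $T_1$ in the surgered handlebody, bounded by $m_1$, with symplectic basis $(y,x)$. By cyclic symmetry, $m_2$ and $m_3$ bound surfaces $T_2$ and $T_3$ there. We have $\lk(x,m_2)=\lk(y,m_3)=1$ and $\lk(x,m_3)=\lk(y,m_2)=0$, both in $M$ and in $M_L$. So \eqref{mu} gives $\langle T_1,T_2,T_3\rangle=-1$.

Take surfaces $S_r$, of degrees $d_r$, that compute $\mu_{123}(L';M)$. As $H$ is a regular neighbourhood of a graph, we may assume that they meet $H$ in disjoint meridian discs of the handles. Counted with signs, $S_r$ has $d_r\lk(F'_r,F_s)$ discs in the $s$-th handle. Replacing these discs by parallel copies of $\pm T_s$ gives immersed surfaces that compute $\mu_{123}(L';M_L)$. Parallel copies of one $T_s$ are disjoint, and the triple intersection number is alternating. The new triple points therefore add up to
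\[ d_1d_2d_3\,\det\big(\lk(F'_r,F_s)\big)\,\langle T_1,T_2,T_3\rangle . \]
This proves \eqref{var}. \qed

\section{Two remarks}\label{Srem}

\subsection{Comparison with the original proof}
Lemma \ref{twist} takes the place of the two lemmas of \cite[\S 3]{M}, which are obtained in $S^3$ from Johannes' formula. Because it holds in every $M$, no model link is needed. The count of determinants in \S\ref{Sone} takes the place of Lescop's sum formula. If $M$ is an integral homology sphere, then $d=1$ throughout and Lemma \ref{seif} is Casson's formula written with a Seifert matrix.

\subsection{Signs}
Reversing the orientations of all three leaves changes the sign of $\mu_{123}$ and fixes $P$. If the tangle of \S\ref{conv} is replaced by its reflection in the plane of the diagram, apply Theorem \ref{one} in $-M$. Reversing the orientation of $M$ negates $\lambda$, $f_i$ and $l_{ij}$, and fixes $\mu_{123}$. The resulting formula has $l_{ij}-1$ in place of $l_{ij}+1$, and $+2\mu_{123}$ in place of $-2\mu_{123}$.

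\end{document}
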